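\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{The classification of compact spaces homeomorphic to their squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of classifying compact metrizable spaces homeomorphic to their squares. Our main result assigns to every zero-dimensional compactum, in a Borel way, a zero-dimensional compactum homeomorphic to its square, so that homeomorphism is both preserved and reflected. Hence the classification of these spaces is Borel complete. We also show that they are recognized and classified by their local structure, that they form a complete analytic set, and that Borel completeness cannot be improved to faithful Borel completeness. For contractible Peano continua homeomorphic to their squares, we obtain the complexity of the universal orbit equivalence relation. These results strengthen a theorem of Dud\'ak and Vejnar and answer three of their questions.
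\end{abstract}

\section{Introduction}

The Cantor space $C=2^\omega$ and the Hilbert cube $Q=[0,1]^\omega$ are homeomorphic to their squares, as is every infinite power. In dimension zero, however, infinite powers yield no compact metrizable examples other than $C$ and a point. Charatonik and Sahan \cite{CS} found uncountably many zero-dimensional examples. Answering a question of Charatonik, Dud\'ak and Vejnar \cite[Theorem 1.1]{DV} then constructed continuum many. Their spaces are indexed by infinite sets of positive integers, and the index is a complete invariant.

The number of examples cannot be increased any further, but it says little about how rich the class is. One would like to know whether it is as rich as the class of all zero-dimensional compacta. We prove that it is. Below, $\K(C)$ is the hyperspace of nonempty compact subsets of $C$, and $\cong$ denotes homeomorphism.

\begin{theorem}\label{Main}
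There is a Borel mapping $\Psi\colon\K(C)\to\K(C)$ such that, for all $F,G\in\K(C)$:
\begin{enumerate}[label=(\roman*),font=\upshape,noitemsep]
\item $\Psi(F)\times\Psi(F)\cong\Psi(F)$;
\item $\Psi(F)\cong\Psi(G)$ if and only if $F\cong G$;
\item the non-isolated points of $\Psi(F)$ form a perfect set.
\end{enumerate}
\end{theorem}

By a theorem of Camerlo and Gao \cite{CG}, homeomorphism on $\K(C)$ is \emph{Borel complete}: isomorphism of countable graphs, and hence of countable structures in any countable language, is Borel reducible to it. The same is therefore true of homeomorphism on
\[ \Sq:=\{X\in\K(C)\,;\ X\cong X^2\}, \]
and no subclass of $\K(C)$ can have higher complexity. Moreover, \cite[Question 4.14]{DV} asks for the number of homeomorphism types in $\Sq$ having the property in (iii). Theorem \ref{Main} shows that there are continuum many.

Despite this complexity, the members of $\Sq$ have a simple description. Those with finitely many isolated points are a point, $C$, and $C$ with one isolated point added, because the number $n$ of isolated points must satisfy $n^2=n$. To describe the others, write $X\preceq Y$ if every point of $X$ has an open neighbourhood homeomorphic to an open subset of $Y$.

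\begin{theorem}\label{Local}
Let $X,Y\in\K(C)$ have infinitely many isolated points.
\begin{enumerate}[label=(\roman*),font=\upshape,noitemsep]
\item $X\cong X^2$ if and only if $X^2\preceq X$.
\item If $X,Y\in\Sq$, then $X\cong Y$ if and only if $X\preceq Y$ and $Y\preceq X$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Trnkov\'a \cite{Tr}: a zero-dimensional compactum $X$ with $X\cong X^n$ for some $n\geq2$ satisfies $X\cong X^2$. Assertion (i) is a local form of her theorem, since $X^2\preceq X^n$ whenever $X$ has an isolated point.

A natural strengthening of Borel completeness asks for a \emph{faithful} reduction, that is, one whose range has a Borel saturation under isomorphism. Gonzalez, Harrison-Trainor and Montalb\'an \cite{GHM} recently showed that countable Boolean algebras, the duals of zero-dimensional compacta, are faithfully Borel complete. Since isomorphism of graphs is not Borel, the next theorem shows that this strengthening is false for $\Sq$.

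\begin{theorem}\label{Sharp}
The set $\Sq$ is complete analytic. If $\B\subseteq\Sq$ is a Borel subset of $\K(C)$ which is closed under homeomorphism, then the homeomorphism relation on $\B$ is Borel.
\end{theorem}

Dud\'ak and Vejnar also posed three questions about continua homeomorphic to their squares. Pol and Re\'nska \cite{PR} settled the first by showing that no such non-degenerate continuum is countable-dimensional. The other two \cite[Questions 3.7 and 3.8]{DV} ask how many of these continua, or Peano continua, have trivial shape or are contractible. We show that there are continuum many, and that classifying them is as hard as classifying all compacta.

The paper is organized as follows. Section 2 introduces notation and two operations on compacta. Section 3 deals with contractible Peano continua and is independent of what follows. Theorems \ref{Main} and \ref{Local} are proved in Section 4, and Theorem \ref{Sharp} in Section 5.

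\section{Preliminaries}

All spaces are separable and metrizable. A \emph{compactum} is a compact space and a \emph{Stone space} is a compactum with a base of clopen sets. We write $\oplus$ for the topological sum and $1$ for the one-point space. Ordinals carry the order topology. For a space $X$, let $I(X)$ be the set of its isolated points and let
\[ D(X):=\overline{I(X)},\qquad X':=X\setminus I(X),\qquad R_n(X):=X^{(n)}\setminus X^{(n+1)}, \]
where $X^{(0)}=X$ and $X^{(n+1)}=(X^{(n)})'$. Note that $D(X\times Y)=D(X)\times D(Y)$.

We need two classical extension theorems. The first is due to Pe\l czy\'nski \cite{Pe}; see also \cite[Proposition 4.7]{DV}.

\begin{lemma}\label{Pel}
If $X$ and $Y$ are infinite compacta with dense sets of isolated points, then every homeomorphism $X'\to Y'$ extends to a homeomorphism $X\to Y$.
\end{lemma}

\begin{lemma}\label{KnRe}
For $i=1,2$, let $A_i$ be a closed subset of a Stone space $X_i$ such that $X_i\setminus A_i$ is nonempty and has no isolated points, and let $B_i:=A_i\cap\overline{X_i\setminus A_i}$. Then every homeomorphism $h\colon A_1\to A_2$ with $h(B_1)=B_2$ extends to a homeomorphism $X_1\to X_2$.
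\end{lemma}
\begin{proof}
The set $B_i$ is closed and nowhere dense in the Cantor set $\overline{X_i\setminus A_i}$. By the theorem of Knaster and Reichbach \cite{KR}, a homeomorphism between closed nowhere dense subsets of two Cantor sets extends to a homeomorphism between the Cantor sets. Apply this to $h|B_1$ and paste the result with $h$.
\end{proof}

Fix Cantor sets $\Gamma_n\subseteq(\frac1{n+2},\frac1{n+1})$ and points $t_n\in\Gamma_n$, $n\in\omega$. Let $A$ be a compactum and $B\subseteq A$ a nonempty closed set. Choose a sequence $(a_n)$ in $A$ which clusters at every point of $A$, and a sequence $(b_n)$ in $B$ which clusters at every point of $B$. Identifying $A$ with $A\times\{0\}$, we define compact subsets of $A\times[0,1]$ by
\[ A^\bullet:=A\cup\{(a_n,t_n)\,;\ n\in\omega\},\qquad A[B]:=A\cup\bigcup_{n\in\omega}\big(\{b_n\}\times\Gamma_n\big). \]
The isolated points of $A^\bullet$ are dense and $(A^\bullet)'=A$. By Lemma \ref{Pel}, the homeomorphism type of $A^\bullet$ depends only on that of $A$. We use $A[B]$ only when $A$ is a Stone space. The set $A[B]\setminus A$ has no isolated points and its closure meets $A$ exactly in $B$. By Lemma \ref{KnRe}, the homeomorphism type of $A[B]$ depends only on that of the pair $(A,B)$.

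Hyperspaces $\K(X)$ carry the Vietoris topology. A mapping $f$ into $\K(X)$ is Borel if and only if $\{p\,;\ f(p)\cap U\neq\emptyset\}$ is Borel for every $U$ in a countable base of $X$. Thus products, images under fixed continuous mappings, and closures of countable unions preserve Borel dependence on a parameter. The mappings $A\mapsto A'$ and $A\mapsto D(A)$ are Borel on the parts of $\K(C)$ where their values are nonempty. Indeed, a clopen set $U$ meets $A'$ if and only if $A\cap U$ is infinite, and it meets $D(A)$ if and only if $A\cap V$ is a singleton for some clopen $V\subseteq U$.

By the Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Ke}, the points $a_n$ and $b_n$ above can be chosen as Borel functions of $A$ and $B$. Since $C\times(\{0\}\cup\bigcup_n\Gamma_n)\cong C$, both operations can be regarded as Borel operations on $\K(C)$. Likewise, $A\mapsto A^\bullet$ is a Borel operation on $\K(Q)$. Sums are realized in $\K(C)$ by means of a fixed homeomorphism $C\oplus C\cong C$.

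A Borel mapping $f$ between hyperspaces is a \emph{reduction} if $f(A)\cong f(B)$ is equivalent to $A\cong B$. An analytic set is \emph{complete analytic} if every analytic subset of a Polish space is its preimage under a Borel mapping. Isomorphism of countable graphs is a complete analytic set of pairs \cite{FS}. By \cite{CG}, so is homeomorphism on $\K(C)$.

\section{Infinite dimensional case}

Zielinski \cite{Zi} proved that homeomorphism on $\K(Q)$ is Borel bireducible with the universal orbit equivalence relation of Polish group actions. Moreover, there is a reduction $\K(Q)\to\K(Q)$ all of whose values are continua \cite{ChG,KV}. In this section we prove the following.

\begin{theorem}\label{Peano}
There is a reduction $\K(Q)\to\K(Q)$ all of whose values are contractible Peano continua homeomorphic to their squares.
\end{theorem}

The values will be infinite powers, so the task is to recover a continuum from an infinite power. We do this by means of local cohomology. Let $H^n$ denote \v Cech cohomology with rational coefficients. We use its homotopy invariance, its continuity and the K\"unneth formula for compacta (see \cite[Chapter II]{Br}).

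For a point $x$ of a compactum $X$, let $\Sigma(x)$ be the set of all $n\in\omega$ for which there is a compact neighbourhood $U$ of $x$ such that the restriction $H^n(U)\to H^n(V)$ is nonzero for every compact neighbourhood $V\subseteq U$ of $x$. If $U$ witnesses this, so does every smaller compact neighbourhood. Hence $\Sigma(x)$ is a local invariant, and it can be computed from any base of compact neighbourhoods. We always have $0\in\Sigma(x)$.

\begin{lemma}\label{Additive}
For a point $(x,y)$ of a product of two compacta, $\Sigma((x,y))=\Sigma(x)+\Sigma(y)$. If $Y$ is a contractible compactum and $y\in Y^\omega$, then
\[ \Sigma(y)=\bigcup_{k\in\omega}\big(\Sigma(y_0)+\dots+\Sigma(y_k)\big). \]
\end{lemma}
\begin{proof}
Consider first a point $(y_0,\dots,y_k)$ of a finite product. By the K\"unneth formula, the restriction $H^n(\prod U_i)\to H^n(\prod V_i)$ is nonzero if and only if there is a decomposition $n=n_0+\dots+n_k$ for which all the restrictions $H^{n_i}(U_i)\to H^{n_i}(V_i)$ are nonzero. If $n$ has a decomposition with $n_i\in\Sigma(y_i)$, then the product of the witnesses is a witness for $n$. If it has none, then, given the sets $U_i$, choose $V_i\subseteq U_i$ so that the restriction vanishes in all degrees at most $n$ which lie outside $\Sigma(y_i)$. The restriction between the products then vanishes in degree $n$.

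In $Y^\omega$, apply the same argument to the neighbourhoods $U_0\times\dots\times U_k\times Y\times Y\times\cdots$. Their contractible tails do not affect cohomology. If the smaller neighbourhood restricts additional coordinates, take $U_i=Y$ and $n_i=0$ in those coordinates.
\end{proof}

Let $M$ be the Sierpi\'nski carpet. If $U\subseteq M$ is compact, then $\dim U\leq1$. Hence $H^n(U)=0$ for $n\geq2$, and $H^1(U)\to H^1(S)$ is onto for every circle $S\subseteq U$. As every nonempty open subset of $M$ contains a circle, $\Sigma$ equals $\{0,1\}$ throughout $M$. By Lemma \ref{Additive}, the same holds in
\[ B:=M\times Q\qquad\text{and}\qquad W:=M\times S^3. \]
Moreover, $H^1(W)\neq0$, $H^2(W)=0$ and $H^3(W)\neq0$. Fix $m\in M$ and $e\in W$.

The next construction is modelled on one in \cite{KV}, where arcs are attached to $Q$. Given a continuum $K\subseteq Q$, place $K^{\bullet\bullet}$ in the face $\{x\in Q\,;\ x_0=0\}$ by a fixed embedding of $Q$. Let $d_0,d_1,\dots$ be its isolated points, enumerated as in Section 2, and let $b_i:=(m,d_i)\in B$. The set of cluster points of $(b_i)$ is $\{m\}\times K^\bullet$. In $B\times W^\omega$, identify $B$ with $B\times\{(e,e,\dots)\}$ and put
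\[ W_i:=\{b_i\}\times\{w\in W^\omega\,;\ w_j=e\text{ for }j\neq i\},\qquad Z(K):=B\cup\bigcup_{i\in\omega}W_i. \]
Thus $Z(K)$ is obtained from $B$ by attaching a null sequence of copies of $W$, each at one point. In particular, it is a Peano continuum.

\begin{lemma}\label{Spectrum}
For every $z\in Z(K)$ we have $1\in\Sigma(z)$ and $2\notin\Sigma(z)$. Moreover, $3\in\Sigma(z)$ if and only if $z\in\{m\}\times K^\bullet$.
\end{lemma}
\begin{proof}
If $z\notin\{m\}\times K^\bullet$, then near $z$ the space coincides with $B$, with some $W_i$, or with the one-point union $B\cup W_i$. In positive degrees, the cohomology of a one-point union is naturally the direct sum of the cohomologies of the two parts. Hence $\Sigma(z)=\{0,1\}$.

Let $z\in\{m\}\times K^\bullet$. Every compact neighbourhood $V$ of $z$ contains some $W_i$. Since $W_i$ is a retract of $Z(K)$, the composition $H^n(Z(K))\to H^n(V)\to H^n(W_i)$ is onto. Thus $1,3\in\Sigma(z)$. The projection $r\colon Z(K)\to B$ satisfies $r^{-1}(z)=\{z\}$. Therefore $z$ has a base of neighbourhoods $r^{-1}(U_1\times U_2)$, where $U_1\subseteq M$ is compact and $U_2\subseteq Q$ is compact and convex. Such a neighbourhood is an inverse limit of spaces obtained from $U_1\times U_2$ by attaching finitely many copies of $W$, each at one point. Its second cohomology vanishes by continuity, so $2\notin\Sigma(z)$.
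\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Peano}.}]
By the results quoted above, it is enough to define the reduction on continua $K\subseteq Q$. Let $Y(K)=\{v\}\cup(Z(K)\times(0,1])$ be the cone over $Z(K)$ with vertex $v$, and let $X(K):=Y(K)^\omega$. This is a contractible Peano continuum homeomorphic to its square. It is a Borel function of $K$ with values in the hyperspace of the countable power of the cone over $B\times W^\omega$, and we embed this fixed compactum in $Q$.

Suppose $K\cong L$. Then $K^{\bullet\bullet}$ and $L^{\bullet\bullet}$ are homeomorphic $Z$-sets in $Q$. Every homeomorphism between $Z$-sets extends to a homeomorphism of $Q$ \cite[Theorem 5.3.7]{vM}, so let $h$ be such an extension. It matches the isolated points of the two sets, which gives a permutation of the indices $i$. The product of $\mathrm{id}_M\times h$ with the corresponding permutation of the coordinates of $W^\omega$ maps $Z(K)$ onto $Z(L)$. Hence $X(K)\cong X(L)$.

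It remains to recover $K$ from the topology of $X(K)$. Let
\[ \Theta:=\{x\in X(K)\,;\ 3\in\Sigma(x),\ 2\notin\Sigma(x)\}. \]
In $Y(K)$ we have $\Sigma(v)=\{0\}$ and $\Sigma((z,t))=\Sigma(z)$. If two coordinates of $x$ differ from $v$, then $2=1+1\in\Sigma(x)$ by Lemmas \ref{Additive} and \ref{Spectrum}. By the same lemmas, $x\in\Theta$ if and only if one coordinate of $x$ lies in $\{m\}\times K^\bullet\times(0,1]$ and all the others equal $v$. Since the conditions $x_j\neq v$ are open,
\[ \Theta\cong\omega\times K^\bullet\times(0,1]. \]
Call a point of this space an endpoint if it corresponds to $0$ under a homeomorphism of one of its open neighbourhoods onto $[0,1)$. No point of $\omega\times K\times(0,1]$ has a connected neighbourhood, so the set of endpoints is $\omega\times I(K^\bullet)\times\{1\}$. Its limit points form the set $\omega\times K\times\{1\}$, each component of which is homeomorphic to $K$.
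\end{proof}

The proof relies on the failure of local contractibility, and it leaves the following question open.

\begin{question}
What is the complexity of the homeomorphism relation on locally contractible continua homeomorphic to their squares?
\end{question}

\section{Zero-dimensional case}

For Stone spaces $A$ and $X$, write $A\leq X$ if $A$ is homeomorphic to a clopen subset of $X$. We say that a point of $A$ \emph{occurs in} $X$ if it has a clopen neighbourhood $V$ with $V\leq X$. Thus $A\preceq X$ means that every point of $A$ occurs in $X$. The relation $\preceq$ is transitive and is preserved by finite products.

\begin{proposition}\label{Absorb}
Let $X$ be a Stone space with infinitely many isolated points such that $X^2\preceq X$. Then $X\oplus A\cong X$ for every Stone space $A\preceq X$.
\end{proposition}
\begin{proof}
A compactum $W$ with infinitely many isolated points satisfies $W\oplus1\cong W$, as one sees by shifting along a convergent injective sequence of isolated points (cf.\ \cite[Lemma 2.1]{DV}).

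Fix a limit point $s$ of $I(X)$. Since $A\times X\preceq X^2\preceq X$, each point of $A\times\{s\}$ has a clopen neighbourhood $V\times W$ in $A\times X$ with $V\times W\leq X$. By compactness, there are a clopen partition $V_1,\dots,V_k$ of $A$ and clopen neighbourhoods $W_1,\dots,W_k$ of $s$ with $V_j\times W_j\leq X$. Writing $X\cong(V_j\times W_j)\oplus X_j$, we obtain
\[ X\oplus V_j\cong\big(V_j\times(W_j\oplus1)\big)\oplus X_j\cong(V_j\times W_j)\oplus X_j\cong X. \]
Applying this for $j=1,\dots,k$ gives $X\oplus A\cong X$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Local}.}]
If $X^2\preceq X$, then Proposition \ref{Absorb} gives
\[ X\cong X\oplus X^2\cong X\times(1\oplus X)\cong X^2. \]
If $X,Y\in\Sq$ and $X\preceq Y\preceq X$, it gives $X\cong X\oplus Y\cong Y$. The converse implications are trivial.
\end{proof}

The proof of Theorem \ref{Main} has the following plan. We embed a Stone space $K$ in a space $S(K)\cong S(K)^2$ built from the finite powers of $K$. If $K$ omits two particular clopen sets, then their absence distinguishes the coordinate axes in these powers, and we can recover the local structure of a closed subset of $K$. In view of Theorem \ref{Local}, local information is all that we can expect. We therefore begin by storing an arbitrary Stone space in the neighbourhoods of a single point. For this we mark closed sets by the Cantor--Bendixson ranks of nearby points, a device familiar from the theory of countable Boolean algebras \cite{Ket}.

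Let $F$ be a nonempty Stone space. For $n\geq1$, let $F^{\bullet n}$ be the result of applying the operation $\bullet$ to $F$ $n$ times, and put $F_n:=F^{\bullet n}[F]$. Let
\[ F^*:=\{\infty\}\cup\bigoplus_{n\geq1}F_n \]
be the one-point compactification. Its homeomorphism type depends only on that of $F$. Placing $F_n$ in the cylinder of sequences beginning with $0^n1$ makes $F\mapsto F^*$ a Borel operation on $\K(C)$.

\begin{lemma}\label{Germ}
If $F^*\preceq G^*$, then $F\cong G$.
\end{lemma}
\begin{proof}
Fix $m\geq1$ and let $A:=F^{\bullet m}$. Then $A^{(m)}=F$, and $R_k(A)$ is dense in $A^{(k)}$ for $k<m$. The space $F_m$ is the disjoint union of the open set $A\setminus F$ and a perfect set. Hence $R_k(F_m)=R_k(A)$ for $k<m$, and $R_k(F_m)=\emptyset$ for $k\geq m$. For $n\geq1$, define
\[ \Lambda_n(X):=\overline{R_{n-1}(X)}\setminus\big(R_{n-1}(X)\cup\overline{R_n(X)}\big). \]
It follows that $\Lambda_n(F_n)=F$ and $\Lambda_n(F_m)=\emptyset$ for $m\neq n$. It also follows that $\infty$ is the only point of $F^*$ lying in $\overline{R_k(F^*)}$ for every $k$. Thus $\Lambda_n(F^*)$ is the copy of $F$ in $F_n$. The same holds for $G$.

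Let $h$ be a homeomorphism of a clopen neighbourhood $U$ of $\infty$ in $F^*$ onto a clopen set $V\subseteq G^*$. All the sets above are defined locally, so $h(\infty)=\infty$. For large $n$ we have $F_n\subseteq U$ and $G_n\subseteq V$, and then $F\cong\Lambda_n(U)\cong\Lambda_n(V)\cong G$.
\end{proof}

We define $S(K)$ by the inverse limit method of van Douwen \cite[Theorem 17.1]{vD}, as presented in \cite[Section 1]{DV}. Fix a sequence $(n_i)_{i\in\omega}$ in which every element of $\omega$ appears infinitely often, and a bijection $\pi\colon\omega\times\omega\to\omega$ with $n_{\pi(i,j)}=n_i+n_j$. For a nonempty Stone space $K$, let $L:=\bigoplus_{i\in\omega}K^{n_i}$, where $K^0=1$, and let $L^+=L\cup\{\infty\}$ be the one-point compactification. Concatenation maps the product of the $i$-th and $j$-th summands onto the $\pi(i,j)$-th summand, and this defines a homeomorphism $L^2\to L$. Sending all the remaining points to $\infty$ extends it to a continuous mapping $f\colon(L^+)^2\to L^+$. Let $S(K)$ be the inverse limit of the spaces $(L^+)^{2^m}$, $m\in\omega$, with the bonding mappings
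\[ f_m:=f\times\dots\times f\colon(L^+)^{2^{m+1}}\to(L^+)^{2^m}. \]
It is a Stone space whose homeomorphism type depends only on that of $K$.

\begin{lemma}\label{Hull}
We have $S(K)^2\cong S(K)$, and $S$ can be realized as a Borel operation on $\K(C)$. The space $S(K)$ has a dense open subset $O$ homeomorphic to $L$. If the isolated points of $K$ are dense, then so are those of $S(K)$, and every neighbourhood of a point of $S(K)\setminus O$ contains a clopen copy of $K^2$.
\end{lemma}
\begin{proof}
Since $f_m\times f_m=f_{m+1}$, squaring the inverse sequence merely deletes its first term. Thus $S(K)^2\cong S(K)$.

Let $p_m$ be the projections of the limit and let $O:=p_0^{-1}(L)$. The preimage of $L^{2^m}$ under $f_m$ is $L^{2^{m+1}}$, and $f_m$ is a homeomorphism between these two sets. Hence $O=p_m^{-1}(L^{2^m})$, and $p_m$ maps $O$ homeomorphically onto $L^{2^m}$. A nonempty basic open set $U=p_m^{-1}(\prod_jU_j)$ therefore satisfies
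\[ U\cap O\cong\prod_j(U_j\cap L)\neq\emptyset. \]
So $O$ is dense. If the isolated points of $K$ are dense, each factor $U_j\cap L$ has an isolated point, and hence so does $U$. If moreover $U\not\subseteq O$, then some $U_j$ contains $\infty$, and therefore a summand $K^2$. Choosing isolated points in the other factors yields a clopen copy of $K^2$ in $U$.

Finally, for $K\subseteq C$ the space $S(K)$ is naturally a closed subset of $S(C)$. By the density of $O$, it is the closure of the union of the images of the sets $K^{n_i}$ under fixed embeddings $C^{n_i}\to S(C)$. Embedding $S(C)$ in $C$ gives a Borel operation.
\end{proof}

Let $P:=C^\bullet$ be the Pe\l czy\'nski space. Call a space \emph{forbidden} if it is homeomorphic to $(\omega+1)^2$ or to $(\omega+1)\times P$. For a Stone space $X$, define
\[ J(X):=\overline{R_1(X)},\qquad \Phi(X):=\{x\in J(X)\,;\ \text{some neighbourhood of $x$ contains no forbidden clopen set}\}. \]
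For a clopen set $U\subseteq X$ we have $J(U)=J(X)\cap U$ and $\Phi(U)=\Phi(X)\cap U$. Every point of $R_1(X)$ has arbitrarily small clopen neighbourhoods homeomorphic to $\omega+1$. A point of a finite product with two non-isolated coordinates is a limit of other non-isolated points. Consequently,
\[ R_1(X\times Y)=\big(R_1(X)\times I(Y)\big)\cup\big(I(X)\times R_1(Y)\big). \tag{$*$} \]

\begin{proposition}\label{Axes}
Let $K$ be a Stone space with a dense set of isolated points, with $J(K)\neq\emptyset$ and with no forbidden clopen subset. Then $\Phi(S(K))\cong\omega\times J(K)$.
\end{proposition}
\begin{proof}
Since $\omega+1\leq K$, the space $K^2$ has a forbidden clopen subset. By Lemma \ref{Hull}, $\Phi(S(K))$ is contained in $O$, and so it is homeomorphic to $\bigoplus_i\Phi(K^{n_i})$.

We claim that a point $x\in\Phi(K^n)$ has exactly one non-isolated coordinate. By $(*)$, some coordinate $x_j$ lies in $J(K)$. Suppose that $x_l$ is non-isolated for some $l\neq j$, and let $V_1\times\dots\times V_n$ be any basic clopen neighbourhood of $x$. Then $\omega+1\leq V_j$. If $V_l'$ has an isolated point, then $\omega+1\leq V_l$. Otherwise $V_l'$ is a Cantor set, and $V_l\cong P$ by Lemma \ref{Pel}. Choosing isolated points in the remaining factors, we find a forbidden clopen set in the given neighbourhood. This contradicts $x\in\Phi(K^n)$ and proves the claim.

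Call a subset of $K^n$ an axis if it is obtained by fixing an isolated point in every coordinate but one. There are countably many axes, and each is a clopen copy of $K$. By the claim, every point of $\Phi(K^n)$ lies on exactly one axis. Each axis meets $\Phi(K^n)$ in a copy of $\Phi(K)=J(K)$. So $\Phi(K^n)$ is a topological sum of countably many copies of $J(K)$, with at least one copy when $n\geq1$. The proposition follows.
\end{proof}

For an infinite Stone space $A$ with a dense set of isolated points, put $\widehat A:=A[A']$. This operation will provide both the spaces $K$ and condition (iii) of Theorem \ref{Main}.

\begin{lemma}\label{Hat}
We have $D(\widehat A)=A$, and $(\widehat A)'$ is perfect. If $A^2\cong A$, then $(\widehat A)^2\cong\widehat A$.
\end{lemma}
\begin{proof}
The closure $T$ of $\widehat A\setminus A$ is perfect, and its complement is the open discrete set $I(A)$. This proves the first two assertions. The complement of $A^2$ in $(\widehat A)^2$ has no isolated points. Its closure $(T\times\widehat A)\cup(\widehat A\times T)$ meets $A^2$ in $(A'\times A)\cup(A\times A')=(A^2)'$. A homeomorphism $A^2\to A$ maps $(A^2)'$ onto $A'$, so it extends by Lemma \ref{KnRe}.
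\end{proof}

\begin{lemma}\label{Code}
Let $H$ be a nonempty Stone space, let $E:=H^{\bullet\bullet}$ and let $K_H:=(\widehat E)^\bullet$. Then $K_H$ satisfies the assumptions of Proposition \ref{Axes}, and $J(K_H)=E$.
\end{lemma}
\begin{proof}
The isolated points of $K_H$ are dense and $K_H'=\widehat E$. By Lemma \ref{Hat}, $J(K_H)=D(\widehat E)=E$ and $K_H''$ is perfect. Let $U\subseteq K_H$ be clopen. If $U\cong(\omega+1)^2$, then $U''=U\cap K_H''$ is a singleton, which is impossible. If $U\cong(\omega+1)\times P$, then $U\cap E=J(U)\cong P$ by $(*)$, because $R_1(P)=\emptyset$. In that case $U\cap E'$ is a Cantor set which is open in $E'$. This is also impossible, since the isolated points of $E'=H^\bullet$ are dense.
\end{proof}

For $F\in\K(C)$, define
\[ \Psi_0(F):=S(K_{F^*}). \]
The mapping $\Psi_0\colon\K(C)\to\K(C)$ is a composition of Borel operations which respect homeomorphism. By Lemma \ref{Hull}, $\Psi_0(F)$ is an infinite member of $\Sq$ with a dense set of isolated points.

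\begin{proposition}\label{Recover}
If $\Psi_0(F)\preceq\Psi_0(G)$, then $F\cong G$.
\end{proposition}
\begin{proof}
By Proposition \ref{Axes} and Lemma \ref{Code}, $\Phi(\Psi_0(F))\cong\omega\times(F^*)^{\bullet\bullet}$. Taking derivatives in this subspace, we get
\[ \Phi(\Psi_0(F))''\cong\omega\times F^*, \]
and similarly for $G$. For every clopen subset $U$ of a Stone space $X$ we have $\Phi(U)''=U\cap\Phi(X)''$. Hence the assumption implies that each point of $\omega\times F^*$ has an open neighbourhood homeomorphic to an open subset of $\omega\times G^*$. Shrinking these neighbourhoods gives $F^*\preceq G^*$, and Lemma \ref{Germ} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}.}]
Let $\Psi(F):=\widehat{\Psi_0(F)}$. The mapping $\Psi$ is Borel, and $F\cong G$ implies $\Psi(F)\cong\Psi(G)$. Lemma \ref{Hat} gives (i) and (iii). It also gives $D(\Psi(F))=\Psi_0(F)$. Thus $\Psi(F)\cong\Psi(G)$ implies $\Psi_0(F)\cong\Psi_0(G)$, and then $F\cong G$ by Proposition \ref{Recover}.
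\end{proof}

\begin{remark}
The mapping $\Psi_0$ also satisfies (i) and (ii). So condition (iii) may be replaced by the requirement that every value be a compactification of $\omega$. In dual terms, isomorphism is Borel complete on the countable atomic Boolean algebras which are isomorphic to the free product of two copies of themselves.
\end{remark}

\section{Invariant Borel families}

In this section we prove Theorem \ref{Sharp}. Both of its assertions depend on the following observation.

\begin{lemma}\label{Prime}
Let $Z\cong Z^2$ be a nonempty Stone space covered by clopen sets $U_1,\dots,U_k$. Then there is $i$ such that every point of $D(Z)$, regarded as a point of $Z$, occurs in $U_i$.
\end{lemma}
\begin{proof}
Otherwise, choose for each $i$ a point $z_i\in D(Z)$ which does not occur in $U_i$. Since $Z^k\cong Z$, the point $(z_1,\dots,z_k)$ has a clopen neighbourhood $V_1\times\dots\times V_k\leq U_i$ for some $i$. Every $V_j$ has an isolated point, so $V_i\leq U_i$. This contradicts the choice of $z_i$.
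\end{proof}

Let $X$ and $Y$ be Stone spaces. A Cantor set $N\subseteq Y$ is a \emph{spine of $Y$ over $X$} if every point of $Y\setminus N$ occurs in $X$, and every open set meeting $N$ contains a clopen copy of $X$ disjoint from $N$. This is a variant of the compactification in \cite[Proposition 4.9]{DV}, and the next lemma is the corresponding uniqueness statement.

\begin{lemma}\label{Spine}
Let $X\in\Sq$ have infinitely many isolated points. Then any two Stone spaces which have spines over $X$ are homeomorphic.
\end{lemma}
\begin{proof}
Let $N$ be a spine of $Y$ over $X$. Fix a metric on $Y$, identify $N$ with $2^\omega$ and let $[s]$ be the cylinder given by $s\in2^{<\omega}$. Starting with $U_\emptyset=Y$, we construct clopen sets $U_s\subseteq Y$ with $U_s\cap N=[s]$. Given $U_s$, choose a clopen copy of $X$ in $U_s\setminus N$. Then choose disjoint clopen sets $U_{s0},U_{s1}\subseteq U_s$ missing this copy, so that $U_{si}\cap N=[si]$ and $U_{si}$ lies within distance $2^{-|s|}$ of $[si]$.

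For $x\in N$, the sets $U_{x|n}$ form a neighbourhood base at $x$. Hence the clopen sets $A_s:=U_s\setminus(U_{s0}\cup U_{s1})$ partition $Y\setminus N$. Since $X\leq A_s\preceq X$, Proposition \ref{Absorb} gives $A_s\cong X$.

Carry out this construction in two spaces. The identity of $2^\omega$, together with arbitrary homeomorphisms between the corresponding sets $A_s$, defines a bijection which matches the sets $U_s$. It is therefore a homeomorphism.
\end{proof}

We divide the Stone spaces $X$ with infinitely many isolated points into three types:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $D(X)=X$;
\item $D(X)$ is not open in $X$;
\item $D(X)$ is a proper open subset of $X$, so that $X\cong D(X)\oplus C$.
\end{enumerate}
Every point outside $D(X)$ has a clopen neighbourhood homeomorphic to $C$. In type (b), some point of $D(X)$ has a clopen copy of $C$ in each of its neighbourhoods. Consequently, for $X$ of type (a) or (b) and for any Stone space $A$,
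\[ \text{if all points of $X$ lying in $D(X)$ occur in $A$, then $X\preceq A$.} \tag{$**$} \]

\begin{proposition}\label{Normal}
Let $X\in\Sq$ be of type {\upshape(a)} or {\upshape(b)}. Then there is a Cantor set $T\subseteq X$ such that every clopen set meeting $T$ is homeomorphic to $X$. Moreover, $X$ has a spine over itself.
\end{proposition}
\begin{proof}
Let $T$ be the closed set of those points all of whose clopen neighbourhoods $U$ satisfy $X\preceq U$. If $T$ were empty, $X$ would be covered by finitely many clopen sets $U_i$ with $X\not\preceq U_i$, contrary to Lemma \ref{Prime} and $(**)$. So $T\neq\emptyset$. As $T$ is defined by a local condition, it meets every clopen copy of $X$ in $X$.

Let $U$ be a clopen set meeting $T$. Then $U$ has infinitely many isolated points and $U^2\preceq X^2\preceq X\preceq U$. Theorem \ref{Local} gives first $U\cong U^2$ and then $U\cong X$. By Proposition \ref{Absorb}, $U\cong X\oplus X$, so $U$ contains at least two points of $T$. Hence $T$ is a Cantor set.

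Let $N$ be a Cantor set which is nowhere dense in $T$. Every open set meeting $N$ contains a clopen set which meets $T$ and misses $N$. Thus $N$ is a spine of $X$ over $X$.
\end{proof}

\begin{proposition}\label{Test}
Let $X,Y\in\Sq$ be both of type {\upshape(a)} or both of type {\upshape(b)}. If $X\oplus A\in\Sq$ for every clopen set $A\subseteq Y$, then $Y\preceq X$.
\end{proposition}
\begin{proof}
Let $N$ be the closed set of points of $Y$ which do not occur in $X$, and suppose that $N\neq\emptyset$. We have $N\subseteq D(Y)$. This is trivial in type (a), and in type (b) it follows from $C\leq X$.

Let $A\subseteq Y$ be a clopen set meeting $N$. Apply Lemma \ref{Prime} to $X\oplus A$. The points of $A\cap N$ do not occur in $X$, so all points of $D(X\oplus A)$ occur in $A$. By $(**)$, $X\preceq A$. In particular, a point of the set $T$ from Proposition \ref{Normal} occurs in $A$, and hence $A$ contains a clopen copy of $X$. This copy misses $N$, because its points occur in $X$.

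By Proposition \ref{Absorb}, the space $X\oplus A$ is homeomorphic to the sum of two copies of itself. Counting its points which do not occur in $X$, we get $|A\cap N|=2|A\cap N|$. So $A\cap N$ is infinite.

Since $A$ was arbitrary, $N$ is a Cantor set and a spine of $Y$ over $X$. Lemma \ref{Spine} and Proposition \ref{Normal} now give $Y\cong X$, which contradicts $N\neq\emptyset$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Sharp}.}]
The set $\Sq$ is analytic, being the preimage of the homeomorphism relation under $X\mapsto(X,X^2)$. We claim that
\[ \Psi_0(F)\oplus\Psi_0(G)\in\Sq\quad\Longleftrightarrow\quad F\cong G. \]
If $F\cong G$, the sum is homeomorphic to $\Psi_0(F)$ by Proposition \ref{Absorb}. Conversely, suppose that the sum belongs to $\Sq$. Its isolated points are dense, so Lemma \ref{Prime} gives $\Psi_0(F)\preceq\Psi_0(G)$ or $\Psi_0(G)\preceq\Psi_0(F)$. In either case $F\cong G$ by Proposition \ref{Recover}. Since homeomorphism on $\K(C)$ is complete analytic, so is $\Sq$.

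Now let $\B\subseteq\Sq$ be Borel and closed under homeomorphism. The three homeomorphism classes in $\Sq$ with finitely many isolated points are Borel. So are the three types, because $D(X)$ is open in $X$ if and only if $D(X)=X\cap V$ for some clopen $V\subseteq C$. We may therefore assume that all members of $\B$ have the same type.

In types (a) and (b), two spaces $X,Y\in\B$ are homeomorphic if and only if
\[ X\oplus(Y\cap V)\in\B\quad\text{and}\quad Y\oplus(X\cap V)\in\B\qquad\text{for every clopen }V\subseteq C. \]
Necessity follows from Proposition \ref{Absorb} and the invariance of $\B$. Sufficiency follows from Proposition \ref{Test} and Theorem \ref{Local}. As $C$ has only countably many clopen subsets, the condition is Borel.

In type (c), $X\cong Y$ is equivalent to $D(X)\cong D(Y)$. The Borel mapping $D$ sends $\B$ into
\[ \B_0:=\{Z\in\K(C)\,;\ Z\text{ is of type (a) and }Z\oplus C\in\B\}. \]
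This set is Borel and closed under homeomorphism. It is contained in $\Sq$, since $D$ commutes with products and $D(Z\oplus C)=Z$ for $Z\in\B_0$. The case of type (a), applied to $\B_0$, completes the proof.
\end{proof}

\end{document}
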